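\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\bb}{\mathbf b}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The spectral data of totally nonnegative loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach spectral data to totally nonnegative triangular block Toeplitz
matrices and study the inverse problem. We obtain an explicit one-to-one
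parametrization of the regular matrices of Lam and Pylyavskyy, for every
block size.
\end{abstract}

\maketitle

\section{Introduction}

Totally nonnegative triangular Toeplitz matrices were classified in
\cite{ASW,E,T}. The answer, known as the Edrei--Thoma theorem, is a list of
independent parameters which determine the matrix and are determined by it.
For matrices made of $n\times n$ blocks, that is, for elements of the formal
loop group of $GL_n$, the same question was taken up by Lam and Pylyavskyy
\cite{LP1,LP2} (see also \cite{DMS} and the survey \cite{La}). In this paper we
find such parameters for all $n\geq 2$.

Lam and Pylyavskyy showed that a unitriangular totally nonnegative loop has a
unique factorization $X=ZAVBW$. Here $Z$ and $W$ are products of so-called
curls and whirls, and $A$ and $B$ are limits of products of Chevalley
generators. These four factors are described in \cite{LP1,LP2}. The middle
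factor $V$ is \emph{regular}: it is defined by the property that nothing more
can be split off. Its description was postponed to a third paper, which to our
knowledge has not appeared.

Our parameters are read off from the Gauss decomposition $X(t)=L(t)H(t)R(t)$.
We prove that the diagonal entries of $H$ are the ratios $q_k/q_{k-1}$ of $n+1$
entire functions of genus zero, whose zeros lie alternately on the two halves
of the real axis. For $0<k<n$ the zeros of $q_k$ are simple, and each of them
carries a positive weight. We call the zeros and the weights the spectral datum
of $X$. It determines $X$ up to $n(n-1)$ constants (Theorem~\ref{direct}).

Next, we consider the inverse problem. Suppose that $q_1,\ldots,q_{n-1}$ have
infinitely many zeros. Then a datum comes from a totally nonnegative matrix if
and only if $n$ explicit series converge, and such a matrix is given by a
closed formula (Theorem~\ref{inverse}). There are no interlacing conditions.

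Finally, we show that for a regular matrix all the constants vanish, and that
regularity amounts to $q_0=q_n=1$ together with the divergence of $n$ further
series (Theorem~\ref{regular}). Thus we obtain an explicit bijection between
regular matrices and spectral data subject to these conditions. This supplies
the missing factor in the classification of \cite{LP1,LP2}. We do not determine
which non-zero values of the constants can occur, nor all the finite data which
can occur; neither is needed for the regular factor.

For $n=2$ our results are close to Krein's inverse spectral theory of the
string \cite{KK} and to Dyachenko's theorem on Hurwitz matrices \cite{D}.
Passing to the limit from truncated spectral measures is a familiar method
there, see \cite{Ec}. The iterated sums which appear for $n\geq3$ are those of
Nikishin systems \cite{N}; they were related to total positivity of banded
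matrices in \cite{DL}, and to the discrete cubic string in \cite{LS}. Finite
spectral data are a real form of the coordinates on zastava spaces introduced
in \cite{FKMM}. These spaces were related to the affine flag variety in
\cite{FKRD}, and our dual weights have the same form as the terms of the
superpotential in \cite{BDF}. Our proofs do not use these results. They rely
on the scalar Edrei--Thoma theorem, the Stieltjes moment problem, the Bruhat
decomposition and invariance of domain.

\section{Definitions}

\subsection{Totally nonnegative loops}

For $n\geq1$, let $\U^{(n)}$ be the group of $n\times n$ matrices $X(t)$ over
$\R[[t]]$ such that $X(0)$ is upper unitriangular. The \emph{unfolding} of $X$
is the upper unitriangular matrix $(x_{ij})_{i,j\in\Z}$ defined by
\[
x_{i+n,j+n}=x_{ij},\qquad X_{ij}(t)=\sum_m x_{i,j+mn}\,t^m\quad(1\leq i,j\leq n).
\]
Unfolding respects products. We call $X$ \emph{totally nonnegative} if all
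minors of its unfolding are nonnegative. Such matrices form a semigroup
$\U^{(n)}_{\geq0}$, which is closed under coefficientwise limits. For $n\geq2$
it contains the Chevalley generators
\[
e_i(a)=1+aE_{i,i+1}\quad(1\leq i<n),\qquad e_n(a)=1+atE_{n1},\qquad a\geq0.
\]

\begin{thm}[\cite{ASW,E,T}]\label{edrei}
Let $f=\sum_{m\geq0}f_mt^m$ be a non-zero series such that the matrix
$(f_{s-r})_{r,s\in\Z}$ is totally nonnegative. Then
\[
f(t)=Ct^pe^{\ga t}\,\frac{\prod_j(1+b_jt)}{\prod_j(1-a_jt)},
\]
where $C>0$, $p\in\Z_{\geq0}$, $\ga,a_j,b_j\geq0$ and $\sum_j(a_j+b_j)<\infty$.
\end{thm}

The theorem applies to every non-zero entry of $X\in\U^{(n)}_{\geq0}$, because
$(x_{i+rn,j+sn})_{r,s}$ is a submatrix of the unfolding. In particular, the
entries of $X$ are meromorphic in $\C$, and their poles lie in $(0,\infty)$.

\begin{lem}\label{ops}
Let $X\in\U^{(n)}_{\geq0}$. The following matrices are totally nonnegative:
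\begin{enumerate}
\item every principal submatrix of $X(t)$;
\item $X^\vee(t)=JX((-1)^nt)^{-1}J$, where $J=\diag(1,-1,1,\ldots)$;
\item for $n\geq2$, the matrix $X'(-t)$, where $X'$ is the Schur complement of
the entry $X_{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
The unfolding of a principal submatrix is a submatrix of the unfolding. This
gives (1). The unfolding of $X^\vee$ is the inverse of the unfolding of $X$,
with the $(i,j)$ entry multiplied by $(-1)^{j-i}$. By triangularity, inversion
commutes with restriction to an interval of indices. So (2) follows from
Jacobi's formula for the minors of an inverse matrix (cf.\ \cite[Lemma
4.5]{LP1}). Let $Y$ be the principal submatrix of $X^\vee$ with indices
$2,\ldots,n$. Since $(X')^{-1}$ is the corresponding submatrix of $X^{-1}$, we
have $Y^\vee(t)=X'(-t)$. This gives (3).
\end{proof}

From now on $n\geq2$.

\subsection{Regular matrices}\label{regdef}

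Let $X\in\U^{(n)}_{\geq0}$. Nonnegativity of the $2\times2$ minors gives
\[
x_{i'j'}\leq x_{i'i}\,x_{ij}\,x_{jj'}\qquad(i'\leq i\leq j\leq j').
\]
This has two consequences. If $X_{11}$ is entire, then all entries of $X$ are
entire. If $X$ is not a polynomial, then $x_{ij}>0$ for all $i\leq j$. In the
latter case the monotone limits
\[
\ep_i=\lim_{j\to\infty}\frac{x_{ij}}{x_{i+1,j}},\qquad
\ep'_j=\lim_{i\to-\infty}\frac{x_{i,j+1}}{x_{ij}}
\]
exist and are $n$-periodic.

We call $X$ \emph{doubly entire} if the entries of $X$ and $X^{-1}$ are entire.
Following \cite{LP1}, we call $X$ \emph{regular} if it is doubly entire, is not
a polynomial, and $\ep_i=\ep'_i=0$ for all $i$. (We do not count the identity
matrix as regular.) By \cite[Lemma 5.3]{LP1}, the last condition says that
neither $e_i(-a)X$ nor $Xe_i(-a)$ is totally nonnegative for any $i$ and any
$a>0$. An example is the matrix with $x_{ij}=1/(j-i)!$ for $i\leq j$.

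\subsection{Spectral data}\label{data}

Set $z_k=(-1)^{k-1}t$. A \emph{spectral datum} $\D$ of size $n$ consists of
\begin{itemize}
\item families $B_0,\ldots,B_n$ of positive numbers with finite sums (possibly
finite or empty), where $B_1,\ldots,B_{n-1}$ have no repetitions;
\item functions $\rho_k:B_k\to\R_{>0}$ for $1\leq k<n$, called the weights.
\end{itemize}
Put
\[
q_k(t)=\prod_{b\in B_k}(1+bz_k)\qquad(0\leq k\leq n).
\]
For $1\leq k<n$, define the \emph{dual weights} $\si_k:B_k\to\R_{>0}$ by
\begin{equation}\label{dual}
\rho_k(b)\,\si_k(b)=b\;
\frac{\prod_{a\in B_{k-1}}(1+a/b)\,\prod_{a\in B_{k+1}}(1+a/b)}
{\prod_{a\in B_k,\,a\neq b}(1-a/b)^2}.
\end{equation}
For $1\leq k<i\leq n$, let $B_{ki}=B_k\times\cdots\times B_{i-1}$. For
$\bb=(b_k,\ldots,b_{i-1})\in B_{ki}$, set
\[
\rho(\bb)=\prod_{m=k}^{i-1}\rho_m(b_m)\prod_{m=k}^{i-2}\frac1{b_m+b_{m+1}},
\qquad
\si(\bb)=\prod_{m=k}^{i-1}\si_m(b_m)\prod_{m=k}^{i-2}\frac{b_m}{b_m+b_{m+1}}.
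\]
We say that $\D$ is \emph{admissible} if $B_1,\ldots,B_{n-1}$ are non-empty and
\begin{equation}\label{conv}
\sum_{b\in B_k}\si_k(b)<\infty\quad(1\leq k<n),\qquad
\sum_{\bb\in B_{1n}}\rho(\bb)<\infty.
\end{equation}
In this case $\rho$ and $\si$ are summable on every $B_{ki}$. For $\si$ this is
clear. For $\rho$, complete $\bb$ to an element of $B_{1n}$ by fixed entries;
the additional factors are bounded away from zero.

Given an admissible datum, define $X_\D=LHR\in\U^{(n)}$. Here
$H=\diag(H_1,\ldots,H_n)$, the matrix $L$ is lower unitriangular, $R$ is upper
unitriangular, and for $k<i$
\begin{equation}\label{formula}
H_k=\frac{q_k}{q_{k-1}},\qquad
L_{ik}=\sum_{\bb\in B_{ki}}\frac{\rho(\bb)\,z_k}{1+b_kz_k},\qquad
R_{ki}=\sum_{\bb\in B_{ki}}\frac{\si(\bb)}{1+b_kz_k}.
\end{equation}

\section{The spectral datum of a totally nonnegative loop}

\subsection{Ratios of entries}

The next lemma is a form of the classical relation between Hurwitz and Hankel
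minors, cf.\ \cite{D}.

\begin{lem}\label{stieltjes}
Let $X\in\U^{(n)}_{\geq0}$ and $1<i\leq n$. There are finite nonnegative
measures $\mu,\nu$ with compact support in $[0,\infty)$ such that
\[
\frac{X_{i1}(t)}{X_{11}(t)}=t\int\frac{d\mu(b)}{1+bt},\qquad
\frac{X_{1i}(t)}{X_{11}(t)}=\int\frac{d\nu(b)}{1+bt}.
\]
\end{lem}

\begin{proof}
Let $f=X_{11}=\sum f_mt^m$, and let $g=\sum_{m\geq1}g_mt^m$ be either $X_{i1}$
or $tX_{1i}$. Consider the matrix with the rows
\[
\ldots,F_r,G_r,F_{r+1},G_{r+1},\ldots,\qquad
F_r=(f_{s-r})_{s\in\Z},\quad G_r=(g_{s-r})_{s\in\Z}.
\]
It is totally nonnegative. Indeed, it is a submatrix of $(x_{ij})$ in the first
case, and of $(x_{-j,-i})$ in the second. Write
$g/f=t\sum_{l\geq0}m_l(-t)^l$. Then $G_a=\sum_{r>a}(-1)^{r-a-1}m_{r-a-1}F_r$.

Take integers $a_1<\cdots<a_p\leq0<c_1<\cdots<c_p$ in an interval $K=[-M,M]$.
Consider the minor with the column set $K$, formed by the rows $G_{a_u}$ and
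the rows $F_r$, $r\in K\setminus\{c_1,\ldots,c_p\}$. On these columns the rows
$F_r$, $r\in K$, form a unitriangular matrix, and the rows $F_r$, $r>M$,
vanish. So the minor does not change if we replace each row by its vector of
coordinates in the basis $(F_r)_{r\in K}$. The row $G_{a_u}$ has position
$a_u+M+1+u$, and the column $c_v$ has position $c_v+M+1$. By the Laplace
expansion, the minor equals
\[
(-1)^{p(p-1)/2}\det(m_{c_v-1-a_u})_{u,v=1}^p.
\]
Reversing the order of the rows removes the sign and gives an arbitrary minor
of the Hankel matrix $(m_{u+v})_{u,v\geq0}$.

Hence $(m_{u+v})$ and $(m_{u+v+1})$ are positive semidefinite. By the theorem
of Stieltjes \cite{A}, the $m_l$ are the moments of a measure on $[0,\infty)$.
Its support is compact because $g/f$ is holomorphic at $0$.
\end{proof}

\subsection{The decomposition theorem}

The leading principal minors of $X\in\U^{(n)}$ have constant term $1$. Thus $X$
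has a unique Gauss decomposition $X=LHR$ over $\R[[t]]$. We write
\[
L_{ik}(t)=\ell_{ik}(z_k),\qquad R_{ki}(t)=r_{ki}(z_k)\qquad(k\leq i),
\]
so that $\ell_{kk}=r_{kk}=1$.

\begin{thm}\label{direct}
Let $X\in\U^{(n)}_{\geq0}$. There exist a unique spectral datum $\D$ and unique
constants $c_{ik},d_{ki}\geq0$ $(1\leq k<i\leq n)$ such that $H_k=q_k/q_{k-1}$
for all $k$, and
\begin{align}
\ell_{ik}(z)&=z\Bigl(c_{ik}+\sum_{b\in B_k}
\frac{\rho_k(b)\,\ell_{i,k+1}(1/b)}{1+bz}\Bigr),\label{recL}\\
r_{ki}(z)&=d_{ki}+\sum_{b\in B_k}
\frac{\si_k(b)\,r_{k+1,i}(1/b)}{1+bz}.\label{recR}
\end{align}
The numerators in these series are nonnegative and summable.

If $B_1,\ldots,B_{n-1}$ are non-empty, then $\D$ is admissible. If in addition
all the constants vanish, then $X=X_\D$.
\end{thm}

\begin{proof}
Let $X^{(k)}$ be the Schur complement of the leading $(k-1)\times(k-1)$ block,
with rows and columns labeled by $k,\ldots,n$. Then
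\begin{equation}\label{schur}
X^{(k)}_{ij}=\sum_{m=k}^{\min(i,j)}L_{im}H_mR_{mj}.
\end{equation}
By Lemma~\ref{ops}(3), $X^{(k)}$ is totally nonnegative as a series in $z_k$.
Its corner entry is $H_k$. Since $z_{k-1}=-z_k$, Theorem~\ref{edrei} gives
\[
H_k=e^{\ga_kz_k}\,\frac{p_k}{\tilde p_{k-1}},\qquad\ga_k\geq0,
\]
where $p_m$ and $\tilde p_m$ denote products of factors $1+bz_m$ over summable
families of positive numbers $b$. By Lemma~\ref{stieltjes}, the functions
$\ell_{ik}(z)/z$ and $r_{ki}(z)$, $i>k$, have the form $\int d\mu(b)/(1+bz)$.

Fix $k<n$ and put $z=z_k$. The leading $2\times2$ block of $X^{(k)}$ is
\[
S=\begin{pmatrix}H_k&H_kr\\ \ell H_k&H_{k+1}+\ell H_kr\end{pmatrix},
\qquad \ell=\ell_{k+1,k}(z),\quad r=r_{k,k+1}(z).
\]
By Lemma~\ref{ops}, both $S$ and $JS^{-1}J$ are totally nonnegative as series
in $z$. Hence $S$ is holomorphic and invertible for $z\notin(0,\infty)$. Since
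$\det S=H_kH_{k+1}$, we find that $p_k=\tilde p_k$. We define $q_0=\tilde p_0$
and $q_m=p_m$ for $m\geq1$. This defines the families $B_m$.

Next we show that $\ga_k=\ga_{k+1}=0$. Let $z\to\infty$ along the ray
$\arg z=3\pi/4$. There $\bigl|\log|1\pm bz|\bigr|\leq Cb|z|$ for all $b>0$,
with an absolute constant $C$. By dominated convergence, $\log|q_m|=o(|z|)$ for
all $m$. For the same reason, every function of $z$ of the form given in
Theorem~\ref{edrei} is bounded by $e^{o(|z|)}$ on the ray. This applies to
$H_k$, $S_{22}$ and $(S^{-1})_{11}$. Moreover, $\ell=O(|z|)$ and $r=O(1)$. The
identity $H_{k+1}=S_{22}-\ell H_kr$ now shows that $e^{-\ga_{k+1}z}$ is bounded
by $e^{o(|z|)}$, so $\ga_{k+1}=0$. Then the identity
\[
H_k^{-1}=(S^{-1})_{11}-r\ell H_{k+1}^{-1}
\]
shows that $\ga_k=0$. Thus $H_m=q_m/q_{m-1}$ for all $m$.

The functions $L_{ik}=X^{(k)}_{ik}/H_k$ and $R_{ki}=X^{(k)}_{ki}/H_k$ are
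meromorphic, and on the half-line $z<0$ they can have poles only at the zeros
of $q_k$. By the Stieltjes inversion formula, their measures are carried by
$B_k\cup\{0\}$, and their poles are simple. Let $c_{ik}$ and $d_{ki}$ be the
masses at $0$.

Let $b\in B_k$. At $z=-1/b$ the matrix $S$ is invertible and $S_{11}=0$. So
$S_{12}$ and $S_{21}$ do not vanish there. It follows that $\ell=S_{21}/S_{11}$
and $r=S_{12}/S_{11}$ have poles whose order is the multiplicity of $b$ in
$B_k$. Therefore this multiplicity is $1$, and the measures of $\ell/z$ and $r$
have positive masses at $b$. Denote them by $\rho_k(b)$ and $\si_k(b)$.

It remains to compare residues at $z=-1/b$, that is, at $z_{k\pm1}=1/b$. Let
$w_i$ be the mass at $b$ of the measure of $\ell_{ik}/z$, and let $h$ be the
value of $(1+bz)H_{k+1}$ at this point. By \eqref{schur}, the function
\[
X^{(k)}_{i,k+1}=L_{ik}S_{12}+L_{i,k+1}H_{k+1}\qquad(i>k)
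\]
is holomorphic at $z=-1/b$, and so is $L_{i,k+1}$. Hence
\[
w_i\,S_{12}(-1/b)=b\,h\,\ell_{i,k+1}(1/b).
\]
For $i=k+1$ this reads $\rho_k(b)S_{12}(-1/b)=bh$. Dividing, we obtain
$w_i=\rho_k(b)\ell_{i,k+1}(1/b)$, which is \eqref{recL}. The same argument for
$X^{(k)}_{k+1,i}$ gives \eqref{recR}. With
$\pi=\prod_{a\in B_k,\,a\neq b}(1-a/b)$, we have at the same point
\[
S_{12}=\frac{\si_k(b)\,\pi}{q_{k-1}},\qquad h=\frac{q_{k+1}}{\pi}.
\]
So the equality $\rho_k(b)S_{12}=bh$ is exactly \eqref{dual}.

For uniqueness, note that $q_k$ and $q_{k-1}$ have no common zeros, so that $H$
determines all $B_k$. The weights are determined by the residues of
$L_{k+1,k}$. The constants are the limits of $\ell_{ik}(z)/z$ and $r_{ki}(z)$
as $z\to+\infty$.

If the constants vanish, then iterating \eqref{recL} and \eqref{recR} gives the
series \eqref{formula}. In general, $\ell_{ik}(z)$ and $r_{ki}(z)$ are at least
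as large as these series for $z>0$. Letting $z\to0$ in $r_{k,k+1}(z)$ and in
$\ell_{n1}(z)/z$, we obtain \eqref{conv}.
\end{proof}

We call $\D$ the \emph{spectral datum of} $X$.

\begin{cor}\label{entire}
A matrix $X\in\U^{(n)}_{\geq0}$ is doubly entire if and only if $B_0$ and $B_n$
are empty. In this case $q_k$ is the leading principal minor of $X$ of order
$k$.
\end{cor}

\begin{proof}
We have $X_{11}=q_1/q_0$ and $(X^{-1})_{nn}=q_{n-1}/q_n$, which gives one
implication. Conversely, let $q_0=q_n=1$. Then $X_{11}$ is entire, so all
entries of $X$ are entire by Section~\ref{regdef}. The leading principal minors
are $H_1\cdots H_k=q_k$. In particular $\det X=1$, and $X^{-1}$ is entire.
\end{proof}

\section{The inverse problem}

\subsection{The Bruhat decomposition}

Let $\I\subset SL_n(\R[[t^{-1}]])$ be the subgroup of matrices which are lower
triangular at $t=\infty$. We use the following standard facts \cite{IM}. The
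group $SL_n(\R((t^{-1})))$ is the disjoint union of the double cosets
$\I w\I$, where $w$ runs over the affine Weyl group with generators
$s_1,\ldots,s_n$. We have $e_i(a)\in\I s_i\I$ for $a\neq0$. If
$w=s_{i_1}\cdots s_{i_p}$ is a reduced expression, then
\[
e(a):=e_{i_1}(a_1)\cdots e_{i_p}(a_p)
\]
lies in $\I w\I$ whenever all $a_r\neq0$. A product of fewer than $p$ Chevalley
generators lies in a double coset of length less than $p$.

It follows that $e$ is injective on $\R_{>0}^p$. Indeed, suppose that
$e(a)=e(a')$ and $a_1\neq a_1'$. Then $e_{i_1}(-a_1')e(a)$ lies both in
$\I w\I$ and in a double coset of smaller length. So $a_1=a'_1$, and we
continue by induction.

Fix $N\geq1$, and let
\[
\tau=\diag(t^N,1,\ldots,1,t^{-N}).
\]
This is a translation of length $p=2(n-1)N$. We have $\I=\N^-\T\N^+$, where
$\N^-$, $\T$ and $\N^+$ consist of the lower unitriangular, diagonal and upper
unitriangular elements of $\I$. The elements of $\N^+$ are equal to $1$ at
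$t=\infty$. Since $\tau^{-1}\T\N^+\tau\subset\I$ and
$\tau\N^-\tau^{-1}\subset\N^-$, we have
\begin{equation}\label{coset}
\I\tau\I=\N^-\tau\,\I=\N^-\,\tau\T\,\N^+.
\end{equation}

\subsection{Finite data}

Let $\mathcal S_N$ be the set of spectral data of size $n$ such that $B_0$ and
$B_n$ are empty and $|B_k|=N$ for $1\leq k<n$. Listing each $B_k$ in decreasing
order identifies $\mathcal S_N$ with a convex open subset of $\R^p$. The
Taylor coefficients of $X_\D$ are continuous on $\mathcal S_N$.

\begin{prop}\label{finite}
For every $\D\in\mathcal S_N$, the matrix $X_\D$ is a product of $2(n-1)N$
Chevalley generators with positive parameters.
\end{prop}

\begin{proof}
Choose a reduced expression for $\tau$, and let $a\in\R_{>0}^p$. The matrix
$e(a)$ is totally nonnegative and doubly entire, and it lies in $\I\tau\I$. Its
Gauss factors are rational functions of $t$, so they are the same over
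$\R((t))$ and over $\R((t^{-1}))$. By \eqref{coset}, $L$ is bounded at
infinity, $R(\infty)=1$, and the leading principal minors of orders
$1,\ldots,n-1$ have degree $N$.

Hence, by Theorem~\ref{direct} and Corollary~\ref{entire}, the constants of
$e(a)$ vanish, its spectral datum $\Phi(a)$ lies in $\mathcal S_N$, and
$e(a)=X_{\Phi(a)}$. The map $\Phi:\R_{>0}^p\to\mathcal S_N$ is injective
because $e$ is. It is continuous, since it is given by simple roots of
polynomials of fixed degree and by residues at these roots. By invariance of
domain, its image is open.

We claim that the image is also closed. Let $\Phi(a^{(m)})\to\D\in\mathcal
S_N$. Then $e(a^{(m)})\to X_\D$. The sum of the coordinates of $a^{(m)}$ is the
sum of the entries $x_{12},\ldots,x_{n,n+1}$ of the unfolding of $e(a^{(m)})$,
so it is bounded. Passing to a subsequence, we may assume that
$a^{(m)}\to a\in\R_{\geq0}^p$. Then $e(a)=X_\D$. Formula \eqref{formula} shows
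that the Gauss factors of $X_\D$ lie in $\N^-$, $\tau\T$ and $\N^+$. Therefore
$e(a)\in\I\tau\I$, and no coordinate of $a$ is zero. Thus $\D=\Phi(a)$.

Since $\mathcal S_N$ is connected, $\Phi$ is surjective.
\end{proof}

To allow non-empty $B_0$ and $B_n$, we increase the size of the matrix.

\begin{lem}\label{ends}
Let $\D$ be a spectral datum with $|B_k|=N$ for $1\leq k<n$, and
$|B_0|,|B_n|\leq N$. Then $X_\D$ is totally nonnegative.
\end{lem}

\begin{proof}
Complete $B_0$ and $B_n$ by zeros to $N$-tuples. This does not change
\eqref{dual} or \eqref{formula}, and $X_\D$ is continuous in these tuples. So
we may assume that each of them consists of $N$ distinct positive numbers.

Define a datum $\tilde\D$ of size $n+2$ as follows. The families $\tilde B_0$
and $\tilde B_{n+2}$ are empty, and $\tilde B_{k+1}=B_k$ for $0\leq k\leq n$.
The weights are $\tilde\rho_{k+1}=\rho_k$ for $1\leq k<n$, and
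$\tilde\rho_1=\tilde\rho_{n+1}=1$. Then $\tilde\si_{k+1}=\si_k$ for
$1\leq k<n$. By Proposition~\ref{finite}, applied in size $n+2$, the matrix
$\tilde X=X_{\tilde\D}$ is totally nonnegative.

By \eqref{formula}, the Gauss factors of $X_\D(t)$ are the principal
submatrices with indices $2,\ldots,n+1$ of the Gauss factors of
$\tilde X(-t)$. By \eqref{schur}, this means that $X_\D(t)$ is the leading
$n\times n$ block of $\tilde X^{(2)}(-t)$. Now apply Lemma~\ref{ops}.
\end{proof}

\subsection{Infinite data}

\begin{thm}\label{inverse}
Let $\D$ be a spectral datum such that $B_1,\ldots,B_{n-1}$ are infinite. Then
$\D$ is the spectral datum of a totally nonnegative matrix if and only if it
satisfies \eqref{conv}. In this case $X_\D$ is the only such matrix whose
constants $c_{ik},d_{ki}$ all vanish.
\end{thm}

\begin{proof}
The condition is necessary by Theorem~\ref{direct}. Suppose that it holds. Let
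$\D^N$ be obtained from $\D$ by keeping the $N$ largest members of each $B_k$,
or all of them if there are fewer, with the same weights $\rho_k$. By
Lemma~\ref{ends}, $X_{\D^N}$ is totally nonnegative.

Let $\si_k^N$ be the dual weights of $\D^N$, and let $b\in B_k$ be one of the
retained members. Every factor omitted from the numerator of \eqref{dual} is
greater than $1$. Every factor omitted from the denominator has $a<b$, so it
lies in $(0,1)$. Hence
\[
\si_k^N(b)\leq\si_k(b),\qquad\lim_{N\to\infty}\si_k^N(b)=\si_k(b).
\]
The functions $\rho$ and $\si$ are summable on each $B_{ki}$, and the sets
$B_k$ are bounded. By dominated convergence, the Taylor coefficients of the
series \eqref{formula} for $\D^N$ converge to those for $\D$. The same is true
for the products $q_k$. Thus $X_{\D^N}\to X_\D$, and $X_\D$ is totally
nonnegative.

The series \eqref{formula} satisfy \eqref{recL} and \eqref{recR} with zero
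constants. The remaining assertions therefore follow from
Theorem~\ref{direct}.
\end{proof}

\section{The spectral data of regular matrices}

\subsection{The classification}

\begin{thm}\label{regular}
The map $\D\mapsto X_\D$ is a bijection onto the set of regular matrices in
$\U^{(n)}_{\geq0}$ from the set of spectral data such that $B_0$ and $B_n$ are
empty,
\begin{equation}\label{conv2}
\sum_{b\in B_k}\si_k(b)<\infty\quad(1\leq k<n),\qquad
\sum_{\bb\in B_{1n}}\rho(\bb)<\infty,
\end{equation}
and
\begin{equation}\label{div}
\sum_{b\in B_k}\frac{\rho_k(b)}b=\infty\quad(1\leq k<n),\qquad
\sum_{\bb\in B_{1n}}\frac{\si(\bb)}{b_1}=\infty.
\end{equation}
\end{thm}

We need two lemmas. In both, $X\in\U^{(n)}_{\geq0}$ is doubly entire and is not
a polynomial. We regard $\ell_{ik}$ and $r_{ki}$ as nonnegative functions of
$z>0$. For $k<i$, formulas \eqref{recL} and \eqref{recR} show that $\ell_{ik}$
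and $zr_{ki}$ are non-decreasing, and that $\ell_{ik}/z$ and $r_{ki}$ are
bounded. Put $\ell_{n+1,1}=z$ and $r_{1,n+1}=1/z$.

\begin{lem}\label{limits}
For $1\leq i\leq n$ we have
\[
\ep_i=\lim_{z\to+\infty}\frac{\ell_{i1}(z)}{\ell_{i+1,1}(z)},\qquad
\ep'_i=\lim_{z\to+\infty}\frac{r_{1,i+1}(z)}{r_{1i}(z)}.
\]
\end{lem}

\begin{proof}
For $1\leq i\leq n+1$ we have
\[
X_{11}(z)\,\ell_{i1}(z)=\sum_mx_{i,1+mn}z^m,\qquad
X_{11}(z)\,r_{1i}(z)=\sum_mx_{1-mn,i}z^m.
\]
These series converge for all $z>0$, and their coefficients are positive for
large $m$. As $z\to+\infty$, any finite number of terms is negligible. So the
ratio of two of the series has the same limit as the ratio of their
coefficients.
\end{proof}

\begin{lem}\label{compare}
Let $k\leq\min(i,j)$ and $i,j\leq n$, and let $C>0$.
\begin{enumerate}
\item If $\ell_{ik}\leq C\ell_{jk}$, and $c_{im}=0$ for all $m<k$, then
$\ell_{i1}\leq C\ell_{j1}$.
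\item If $r_{ki}\leq Cr_{kj}$, and $d_{mi}=0$ for all $m<k$, then
$r_{1i}\leq Cr_{1j}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{recL} and \eqref{recR}, each inequality passes from $k$ to $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $X$ be regular, with spectral datum $\D$. By Corollary~\ref{entire}, $B_0$
and $B_n$ are empty. We first observe that
\begin{equation}\label{row}
\text{if $c_{k+1,m}=0$ for all $m\leq k$, then }
\sum_{b\in B_k}\rho_k(b)/b=\infty.
\end{equation}
Otherwise $\ell_{k+1,k}$ is bounded, that is, $\ell_{k+1,k}\leq C\ell_{kk}$.
Then Lemmas~\ref{compare} and \ref{limits} give $\ep_k>0$, a contradiction.

Suppose that some $c_{ik}$ is positive, and choose it with $i$ minimal. Then
$\ell_{ik}(z)\geq c_{ik}z$. If $k=1$, then $\ep_i>0$, because
$\ell_{i+1,1}=O(z)$. If $k>1$, then the numerators
$\rho_{k-1}(b)\ell_{ik}(1/b)$ in the series for $\ell_{i,k-1}$ are summable, so
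that $\sum_b\rho_{k-1}(b)/b<\infty$. But $k<i$, so $c_{km}=0$ for all $m<k$,
and this contradicts \eqref{row}. Thus all $c_{ik}$ vanish. By \eqref{row}, the
first $n-1$ series in \eqref{div} diverge. In particular,
$B_1,\ldots,B_{n-1}$ are infinite.

Suppose that some $d_{ki}$ is positive, and choose it with $i$ minimal. Since
$r_{ki}\geq d_{ki}$ and $r_{k,i-1}$ is bounded, we have
$r_{k,i-1}\leq Cr_{ki}$. By Lemmas~\ref{compare} and \ref{limits},
$\ep'_{i-1}>0$, a contradiction. Thus all $d_{ki}$ vanish.

By Theorem~\ref{direct}, \eqref{conv2} holds and $X=X_\D$. By monotone
convergence,
\begin{equation}\label{last}
\lim_{z\to+\infty}zr_{1n}(z)=\sum_{\bb\in B_{1n}}\si(\bb)/b_1.
\end{equation}
Since $\ep'_n=0$, the last series in \eqref{div} also diverges.

Conversely, let $\D$ satisfy the conditions of the theorem. By \eqref{div}, the
sets $B_1,\ldots,B_{n-1}$ are infinite. By Theorem~\ref{inverse}, $X_\D$ is
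totally nonnegative, its spectral datum is $\D$, and its constants vanish. In
particular, the map $\D\mapsto X_\D$ is injective. By Corollary~\ref{entire},
$X_\D$ is doubly entire, and it is not a polynomial because $q_1$ has
infinitely many zeros. We have $\ep_n=c_{n1}=0$, and $\ep'_n=0$ by
\eqref{last}. It remains to show that $\ep_i=\ep'_i=0$ for $i<n$. All limits
below are taken as $z\to+\infty$.

We claim that for all $k<j\leq n$
\begin{equation}\label{growth}
\ell_{jk}(z)\to\infty,\qquad zr_{kj}(z)\to\infty.
\end{equation}
The limit of $\ell_{jk}$ is $\sum_b\rho_k(b)\ell_{j,k+1}(1/b)/b$. The function
$\ell_{j,k+1}$ is positive and non-decreasing, so its values at the points
$1/b$ are bounded away from zero. Hence the sum is infinite by \eqref{div}.
Now suppose that $zr_{kj}(z)\leq C$. If $k>1$, then
\[
zr_{k-1,j}(z)\leq\sum_{b\in B_{k-1}}\si_{k-1}(b)\,\frac{r_{kj}(1/b)}b
\leq C\sum_{b\in B_{k-1}}\si_{k-1}(b)<\infty.
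\]
By induction, $zr_{1j}$ is bounded. Since $r_{jn}$ is bounded and $r_{jj}=1$,
Lemma~\ref{compare} gives $r_{1n}\leq C'r_{1j}$. So $zr_{1n}$ is bounded, which
contradicts \eqref{last} and \eqref{div}. This proves \eqref{growth}.

Fix $i<n$. We show by descending induction on $k\leq i$ that
\[
\ell_{ik}/\ell_{i+1,k}\to0,\qquad r_{k,i+1}/r_{ki}\to0.
\]
For $k=i$ this follows from \eqref{growth} and from $d_{i,i+1}=0$. Suppose that
it holds for $k+1$, and let $\eta>0$. For all but finitely many $b\in B_k$ we
have
\[
\ell_{i,k+1}(1/b)\leq\eta\,\ell_{i+1,k+1}(1/b),\qquad
r_{k+1,i+1}(1/b)\leq\eta\,r_{k+1,i}(1/b).
\]
The exceptional $b$ contribute $O(1)$ to \eqref{recL} and $O(1/z)$ to
\eqref{recR}. Therefore
\[
\ell_{ik}\leq\eta\,\ell_{i+1,k}+O(1),\qquad
r_{k,i+1}\leq\eta\,r_{ki}+O(1/z).
\]
By \eqref{growth}, the error terms are negligible, and the induction step
follows. Taking $k=1$ and using Lemma~\ref{limits}, we get $\ep_i=\ep'_i=0$.
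\end{proof}

\subsection{Consequences}

The datum of a regular matrix consists of the poles and residues of the
functions $L_{k+1,k}$. Writing these as ratios of minors, we obtain the
following uniqueness theorem.

\begin{cor}
A regular matrix $X$ is determined by the $n-1$ meromorphic functions
\[
\frac{\Delta_{\{1,\ldots,k-1,k+1\},\{1,\ldots,k\}}(X(t))}
{\Delta_{\{1,\ldots,k\},\{1,\ldots,k\}}(X(t))}\qquad(1\leq k<n),
\]
where $\Delta_{I,K}$ is the minor with row set $I$ and column set $K$.
\end{cor}

On the other hand, the leading principal minors alone never determine it.

\begin{cor}
Let $X$ be regular, with spectral datum $(B_k,\rho_k)$, and let
$h_k:B_k\to\R$ be bounded functions. Then $(B_k,e^{h_k}\rho_k)$ is the spectral
datum of a regular matrix with the same leading principal minors as $X$.
Different choices of the $h_k$ give different matrices.
\end{cor}

\begin{proof}
By \eqref{dual}, the dual weights are multiplied by $e^{-h_k}$. So conditions
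\eqref{conv2} and \eqref{div} are preserved. Apply Theorem~\ref{regular} and
Corollary~\ref{entire}.
\end{proof}

\begin{remark}
Let $n=2$ and $x_{ij}=1/(j-i)!$ for $i\leq j$. Then $q_1=\cosh\sqrt t$ and
$R_{12}=L_{21}/t=\tanh\sqrt t/\sqrt t$. Thus $B_1$ consists of the numbers
$\pi^{-2}(j-\frac12)^{-2}$, $j\geq1$, and $\rho_1(b)=\si_1(b)=2b$. Both series
\eqref{conv2} have sum $1$, and every term of the series \eqref{div} equals
$2$.
\end{remark}

\end{document}
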